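\documentclass[fleqn,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{hyp}[thm]{Hypotheses}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\Rm}{\mathbb R^m}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\boldsymbol{\mathcal A}}
\newcommand{\G}{{\bf G}}
\newcommand{\uu}{{\bf u}}
\newcommand{\vv}{{\bf v}}
\newcommand{\ww}{{\bf w}}
\newcommand{\f}{{\bf f}}
\newcommand{\g}{{\bf g}}
\newcommand{\h}{{\bf h}}
\newcommand{\e}{{\bf e}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
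\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Optimal $L^p$-estimates for parabolic systems]{Optimal $L^p$-estimates for parabolic systems with unbounded coefficients, without Lyapunov functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study nonautonomous parabolic systems in $\Rd$, coupled at zero and first order, whose coefficients are locally regular and may grow arbitrarily. For every $p\in[1,\infty]$ we give a necessary and sufficient condition for the Cauchy problem to be solvable in $L^p(\Rd;\Rm)$ with the bound $e^{\omega(t-s)}$. For $p\ne2$ this condition alone makes every limit of the Dirichlet problems on balls an evolution operator; for $p=2$ it does not. We also obtain a pointwise criterion with the optimal constant, and $L^p$-$L^q$ estimates with the sharp constant of the heat semigroup.
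\end{abstract}

\maketitle

\section{Introduction}

Parabolic equations with unbounded coefficients are usually solved first in spaces of bounded continuous functions. One solves the Dirichlet problem on a ball, lets the radius tend to infinity, and uses a Lyapunov function to obtain uniqueness and hence the evolution law. Whether the resulting operators act on $L^p(\Rd,dx)$ is a separate question. For a single equation, positive Dirichlet solutions increase with the radius, so one may forgo uniqueness and work with the minimal solution. Systems have no such monotonicity.

This paper concerns the Cauchy problem
\begin{equation}\label{cauchy}
D_t\uu=\A(t)\uu\quad (t>s,\ x\in\Rd),\qquad \uu(s,\cdot)=\f,
\end{equation}
where $s,t$ belong to an open interval $I$ and
\begin{equation}\label{operator}
\A\uu=\sum_{i,j=1}^dD_i(q_{ij}D_j\uu)+\sum_{i=1}^dB_iD_i\uu+C\uu,
\end{equation}
with scalar $q_{ij}$ and real $m\times m$ matrices $B_i$, $C$. We ask when \eqref{cauchy} is governed by an evolution operator $\G(t,s)$ such that
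\begin{equation}\label{est}
\|\G(t,s)\f\|_p\le e^{\omega(t-s)}\|\f\|_p,\qquad t\ge s.
\end{equation}

An evolution operator in $C_b(\Rd;\Rm)$ was constructed in \cite{AALT}. For symmetric coefficients and uniformly elliptic diffusion, Angiuli, Lorenzi and Pallara \cite[Thm.~3.3]{ALP} proved that it satisfies \eqref{est} for $p\ge2$ under three assumptions: the maximum modulus condition of Kresin and Maz'ya \cite{KM}, the existence of a Lyapunov function, and an upper bound on $2C-\sum_iD_iB_i$. For $p<2$ they also impose the first two on the adjoint system. Later results deal with autonomous operators. Analytic semigroups in $L^p$ are obtained in \cite{KhM} for bounded diffusion and drift, and in \cite{ALMR} for a drift dominated by the potential, while \cite{ALM1,ALM2} allow coupling at second order. These papers give sufficient conditions, together with information on domains or kernels which we do not pursue. A precise form condition for autonomous real scalar operators is due to Sobol and Vogt \cite{SV}; see \cite{ELSV} for complex coefficients. The $L^p$-dissipativity of equations and systems has been studied in depth by Cialdea and Maz'ya \cite{CM1,CM2}.

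Estimate \eqref{est} forces each $\A(t)-\omega$ to be $L^p$-dissipative on test functions. Our main result, Theorem \ref{main}, says that this necessary condition is also sufficient, with no Lyapunov function, growth restriction, uniform ellipticity or symmetry of $B_i$ and $C$. For every $p\in[1,\infty]$, the limits of the Dirichlet problems solve \eqref{cauchy} and satisfy \eqref{est}. For every $p\neq2$, each such limit obeys the evolution law. The latter is the delicate point, because mass may escape to infinity and come back. We exclude this by attaching independent random signs to the solutions on different balls. The exception $p=2$ is genuine: in Example \ref{ex2} the evolution law fails for every limit.

Dissipativity can be checked by a pointwise criterion. For symmetric $B_i$, consider the condition
\begin{equation}\label{theta}
\frac\vartheta4\sum_{i,j=1}^d(Q^{-1})_{ij}\big[\langle B_i\eta,B_j\eta\rangle-\langle B_i\eta,\eta\rangle\langle B_j\eta,\eta\rangle\big]
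+\Big\langle\Big(C-\frac1p\sum_{i=1}^dD_iB_i\Big)\eta,\eta\Big\rangle\le\omega
\end{equation}
for all unit vectors $\eta\in\Rm$, where $Q=[q_{ij}]$. With $\vartheta=(1-2/p)^2$ this single inequality implies dissipativity, and it follows from the hypotheses of \cite[Thm.~3.3]{ALP}. If $\vartheta$ is larger, the whole sequence of Dirichlet problems converges to an evolution operator, also when $p=2$ (Theorem \ref{strict}). If $\vartheta$ is smaller, problem \eqref{cauchy} may be ill posed in every $L^q$ (Example \ref{ex1}).

In Section \ref{sec-hyper} we show that, for uniformly elliptic $Q$, dissipativity in $L^p$ and in $L^q$ already implies an $L^p$-$L^q$ estimate. Under the pointwise criterion its constant is exactly that of the heat semigroup.

Two questions remain open here. We do not know whether $L^2$-dissipativity alone yields an evolution operator by some other construction. For $p\notin\{1,2,\infty\}$, we do not know whether dissipativity alone makes the limit independent of the subsequence. We make no claim about uniqueness of solutions of \eqref{cauchy}.

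\subsection*{Notations}
We write $L^p$, $C_c^\infty$, etc.\ for spaces of $\Rm$-valued functions, on $\Rd$ unless a domain is indicated. The space $\Rm$ has the Euclidean norm, $(\f,\g)=\int\langle\f,\g\rangle dx$, $p'$ is the conjugate exponent and $J_p\uu=|\uu|^{p-2}\uu$. For $d$-tuples $\xi,\xi'$ of scalars or of vectors we put $\xi\cdot\xi'=\sum_i\langle\xi_i,\xi'_i\rangle$ and $|\xi|_Q^2=\sum_{i,j}q_{ij}\langle\xi_i,\xi_j\rangle$, and we define $|\xi|_{Q^{-1}}$ likewise. Further, $B=(B_i)_i$, $B^*=(B_i^*)_i$, $B\eta=(B_i\eta)_i$, $b_\eta=(\langle B_i\eta,\eta\rangle)_i$, $B\cdot D\uu=\sum_iB_iD_i\uu$ and $\dv B=\sum_iD_iB_i$. The orthogonal projection onto $\eta^\perp$ is $P_\eta$. The open ball of radius $R$ centred at $0$ is $\Omega_R$. On a boundary with exterior normal $\nu$ we set $\partial_Q\uu=\sum_{i,j}q_{ij}\nu_iD_j\uu$. Results of \cite{ALP} are numbered as in the arXiv version.

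\section{Preliminary results}

The following local assumptions are in force throughout.

\begin{hyp}\label{base}
\begin{enumerate}[\rm(i)]
\item For some $\alpha\in(0,1)$, the entries of $Q$, $B_i$, $C$ and the first order spatial derivatives of the entries of $Q$ and $B_i$ belong to $C^{\alpha/2,\alpha}_{\rm loc}(I\times\Rd)$;
\item $Q(t,x)$ is symmetric and positive definite at every point.
\end{enumerate}
\end{hyp}

For $p\in[1,\infty]$ put
\[
M_p=\frac1{p'}B^*-\frac1pB,\qquad C_p=C-\frac1p\dv B.
\]
If $\vv\in H^1$ has compact support, we write $\vv=\rho\eta$ with $\rho=|\vv|$. On $\{\vv\ne0\}$ we have $D\rho=\langle D\vv,\eta\rangle$, and $\rho D\eta$ stands for $P_\eta D\vv$. Define
\[
\fa_p(t;\vv)=\int_{\{\vv\ne0\}}\Big[\frac4{pp'}|D\rho|_Q^2+\rho^2\big(|D\eta|_Q^2-M_p\eta\cdot D\eta-\langle C_p\eta,\eta\rangle\big)\Big]dx .
\]
On $\Omega_n$ the integrand is bounded in modulus by $c(|\vv|^2+|D\vv|^2)$, and it is continuous in $(\vv,D\vv)$ where $\vv\ne0$. Since $D\vv=0$ a.e.\ on $\{\vv=0\}$, the functional $\fa_p(t;\cdot)$ is continuous on $H^1_0(\Omega_n)$. For a unit vector $\eta$ we also set
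\begin{equation}\label{defH}
\cH_p(t,x,\eta)=\frac14|P_\eta M_p\eta|^2_{Q^{-1}}+\langle C_p\eta,\eta\rangle
=\max_{\xi_1,\dots,\xi_d\perp\eta}\big(M_p\eta\cdot\xi-|\xi|_Q^2\big)+\langle C_p\eta,\eta\rangle .
\end{equation}
Given $\omega\in\R$, we consider the two conditions
\begin{align}
&\fa_p(t;\vv)\ge-\omega\|\vv\|_2^2\quad\text{for all }t\in I,\ \vv\in C_c^\infty;\tag{$D_p$}\\
&\cH_p(t,x,\eta)\le\omega\quad\text{for all }t\in I,\ x\in\Rd,\ |\eta|=1.\tag{$H_p$}
\end{align}
By continuity, $(D_p)$ extends to all compactly supported $\vv\in H^1$. By \eqref{defH}, condition $(H_p)$ implies
\begin{equation}\label{coercive}
\fa_p(t;\vv)+\omega\|\vv\|_2^2\ge\frac4{pp'}\int|D\rho|_Q^2dx,
\end{equation}
and hence $(D_p)$. Replacing $C$ by $C-\omega I_m$, \emph{we assume $\omega=0$ in all the proofs}.

\begin{rmk}\label{compare}
Suppose that the $B_i$ are symmetric. Then $M_p=(1-2/p)B$, so $(H_p)$ is \eqref{theta} with $\vartheta=(1-2/p)^2$. Apart from the Lyapunov functions, the assumptions of \cite[Thm.~3.3]{ALP} read $\cH_\infty\le0$, $\cH_2\le L/2$ and, when $p<2$, $\cH_1\le\kappa_0$. Since $\cH_p$ is convex in $1/p$, they give $\cH_p\le L/p$ for $p\ge2$ and $\cH_p\le(L+\kappa_0(p'-2))/p'$ for $p<2$. These are exactly the exponents found there.
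\end{rmk}

The substitution in the next lemma is the usual one in the theory of $L^p$-dissipativity; see \cite{CM1,CM2,SV}.

\begin{lemma}\label{identity}
Let $1<p<\infty$, let $\uu$ be Lipschitz continuous on $\overline\Omega_n$ and vanish on $\partial\Omega_n$, and put $\vv=|\uu|^{p/2-1}\uu$.
\begin{enumerate}[\rm(i)]
\item If $p\ge2$, then $\vv\in H^1_0(\Omega_n)$ and
\[
\int_{\Omega_n}\Big[\sum_{i,j}q_{ij}\langle D_j\uu,D_i(J_p\uu)\rangle-\langle B\cdot D\uu+C\uu,J_p\uu\rangle\Big]dx=\fa_p(t;\vv).
\]
\item If $\uu\in C^2(\overline\Omega_n)$, then $\vv\in H^1_0(\Omega_n)$ and $\int_{\Omega_n}\langle\A(t)\uu,J_p\uu\rangle dx=-\fa_p(t;\vv)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\uu=r\eta$ with $r=|\uu|$, so that $\rho=r^{p/2}$. Almost everywhere on $\{\uu\ne0\}$,
\begin{align*}
\sum_{i,j}q_{ij}\langle D_j\uu,D_i(J_p\uu)\rangle&=(p-1)r^{p-2}|Dr|_Q^2+r^p|D\eta|_Q^2=\frac4{pp'}|D\rho|_Q^2+\rho^2|D\eta|_Q^2,\\
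\langle B\cdot D\uu+C\uu,J_p\uu\rangle&=r^{p-1}b_\eta\cdot Dr+r^p\big(B^*\eta\cdot D\eta+\langle C\eta,\eta\rangle\big)\\
&=\frac1p\dv(r^pb_\eta)+\rho^2\big(M_p\eta\cdot D\eta+\langle C_p\eta,\eta\rangle\big).
\end{align*}
The field $r^pb_\eta$ is Lipschitz continuous and vanishes on $\partial\Omega_n$, so its divergence has integral zero. This proves (i), and also (ii) for $p\ge2$.

For $p<2$, put $r_\eps=(r^2+\eps^2)^{1/2}$. The function
\[
\sum_{i,j}q_{ij}\langle D_j\uu,D_i(r_\eps^{p-2}\uu)\rangle=r_\eps^{p-2}\big(|D\uu|_Q^2+(p-2)r^2r_\eps^{-2}|Dr|_Q^2\big)
\]
lies between $(p-1)r_\eps^{p-2}|D\uu|_Q^2$ and $r_\eps^{p-2}|D\uu|_Q^2$. Its integral tends to $-\int_{\Omega_n}\langle\dv(QD\uu),J_p\uu\rangle dx$ as $\eps\to0$. By monotone convergence, $r^{p-2}|D\uu|^2$ is integrable on $\{\uu\ne0\}$. Dominated convergence now gives the identity in (ii) and shows that $r_\eps^{p/2-1}\uu\to\vv$ in $H^1_0(\Omega_n)$.
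\end{proof}

The formal adjoint of $\A$ is $\A^*\vv=\dv(QD\vv)-B^*\cdot D\vv+(C-\dv B)^*\vv$, and it satisfies Hypotheses \ref{base}. Substituting its coefficients in the definitions shows that
\begin{equation}\label{duality}
\fa_{p'}\text{ and }\cH_{p'}\text{ for }\A^*\text{ coincide with }\fa_p\text{ and }\cH_p\text{ for }\A.
\end{equation}

\begin{prop}\label{diss}
\begin{enumerate}[\rm(i)]
\item For $1<p<\infty$, $(D_p)$ holds if and only if $(\A(t)\f,J_p\f)\le\omega\|\f\|_p^p$ for all $t\in I$ and $\f\in C_c^\infty$.
\item Conditions $(D_\infty)$ and $(H_\infty)$ are equivalent. They hold if and only if $\langle\A(t)\eta,\eta\rangle\le\omega$ in $\Rd$ for all $t\in I$ and all smooth fields $\eta$ of unit vectors. The same is true for $(D_1)$ and $(H_1)$, with $\A^*$ in place of $\A$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By Lemma \ref{identity}, $(D_p)$ implies the stated inequality. Conversely, fix $\chi:[0,\infty)\to[0,1]$, equal to $0$ near $0$ and to $1$ on $[1,\infty)$, all of whose positive powers are smooth. For $\vv\in C_c^\infty$ the functions $\vv_\eps=\chi(|\vv|/\eps)\vv$ tend to $\vv$ in $H^1$, and $\f_\eps=|\vv_\eps|^{2/p-1}\vv_\eps\in C_c^\infty$. Thus $\fa_p(t;\vv_\eps)=-(\A(t)\f_\eps,J_p\f_\eps)\ge0$, and we let $\eps\to0$.

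(ii) For a smooth unit field, $\langle\A\eta,\eta\rangle=-|D\eta|_Q^2+M_\infty\eta\cdot D\eta+\langle C\eta,\eta\rangle$. Hence $\fa_\infty(t;\varphi\eta)=-\int\varphi^2\langle\A(t)\eta,\eta\rangle dx$ for scalar test functions $\varphi$, and $(D_\infty)$ implies $\langle\A\eta,\eta\rangle\le0$. Next, given $x_0$, a unit vector $\eta_0$ and $\xi_1,\dots,\xi_d\perp\eta_0$, normalize the field $\eta_0+\sum_i(x-x_0)_i\xi_i$. This gives a smooth unit field with $\eta(x_0)=\eta_0$ and $D\eta(x_0)=\xi$. By \eqref{defH}, the inequalities $\langle\A\eta,\eta\rangle\le0$ therefore imply $(H_\infty)$, which in turn implies $(D_\infty)$. The case $p=1$ follows from \eqref{duality}.
\end{proof}

We now recall the classical facts about bounded domains that we need; see \cite[Chs.~IV and VII]{LSU}. For $\f\in C_c^\infty(\Omega_n)$, the Cauchy problem in $\Omega_n$ with zero boundary values has a unique solution $\uu_n=\G_n(\cdot,s)\f$ in $C^{1+\alpha/2,2+\alpha}([s,T]\times\overline\Omega_n)$, for every $T>s$ in $I$. The operators $\G_n(t,s)$ extend consistently to all the spaces $L^p(\Omega_n)$ and satisfy the evolution law. The adjoint $\G_n(t,s)^*$ is the Dirichlet evolution operator of the family $\A(-\tau)^*$ from time $\tau=-t$ to time $\tau=-s$. We let $\G_n(t,s)$ act on $L^p$ by restriction to $\Omega_n$ and extension by zero. For $n>2R$ we have the local Schauder estimate
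\begin{equation}\label{schauder}
\|\uu_n\|_{C^{1+\alpha/2,2+\alpha}([s,T]\times\overline\Omega_R)}\le c\Big(\|\f\|_{C^{2+\alpha}(\overline\Omega_{2R})}+\sup_{s\le t\le T}\|\uu_n(t,\cdot)\|_{L^1(\Omega_{2R})}\Big),
\end{equation}
with $c$ independent of $n$. This is \cite[Thm.~IV.10.1]{LSU} applied to each component, the coupling terms and the supremum norm being absorbed by interpolation.

\begin{defi}
A \emph{solution family} in $L^p$ is a family $\{\G(t,s)\}_{t\ge s}$ of bounded linear operators on $L^p$, with $\G(s,s)$ the identity, such that for $\f\in C_c^\infty$ the function $\G(\cdot,s)\f$ is of class $C^{1,2}$ up to $t=s$ and solves \eqref{cauchy}. It is an \emph{evolution operator} if $\G(t,s)=\G(t,\sigma)\G(\sigma,s)$ whenever $s\le\sigma\le t$.

A family of bounded operators on $L^p$ is a \emph{Dirichlet limit} if, along one subsequence, $(\G_n(t,s)\f,\g)\to(\G(t,s)\f,\g)$ for all $t\ge s$, $\f\in L^p$ and $\g\in L^{p'}$.
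\end{defi}

\section{The evolution operator in $L^p(\Rd;\Rm)$}

\begin{thm}\label{main}
Let $p\in[1,\infty]$ and $\omega\in\R$. A solution family in $L^p$ satisfying \eqref{est} exists if and only if $(D_p)$ holds. If $p\ne2$, an evolution operator in $L^p$ satisfying \eqref{est} exists if and only if $(D_p)$ holds. More precisely, $(D_p)$, and in particular $(H_p)$, has the following consequences.
\begin{enumerate}[\rm(i)]
\item Dirichlet limits exist, and each of them is a solution family satisfying \eqref{est}. If $p<\infty$, then $\G(t,s)\f\to\f$ in $L^p$ as $t\to s^+$, for every $\f\in L^p$.
\item If $p\ne2$, every Dirichlet limit is an evolution operator.
\item If $p\in\{1,\infty\}$, the whole sequence $(\G_n)$ converges, strongly when $p=1$.
\end{enumerate}
\end{thm}

The key to (ii) is the following estimate. It is a form of $R$-boundedness (see \cite{Weis}) in which the parameter is the domain.

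\begin{prop}\label{signs}
Let $2\le p<\infty$ and assume $(D_p)$. Let $\f_n\in L^p$ vanish outside $\Omega_n$, for $n=1,\dots,N$, and let $\E$ denote the average over all signs $\epsilon_1,\dots,\epsilon_N\in\{-1,1\}$. Then
\[
\E\Big\|\sum_{n=1}^N\epsilon_n\G_n(t,s)\f_n\Big\|_p^p\le e^{p\omega(t-s)}\,\E\Big\|\sum_{n=1}^N\epsilon_n\f_n\Big\|_p^p,\qquad t\ge s.
\]
\end{prop}

\begin{proof}
By density we may take $\f_n\in C_c^\infty(\Omega_n)$. Put $\uu_n=\G_n(\cdot,s)\f_n$ and $\ww=\sum_n\epsilon_n\uu_n$. The function $\ww$ is continuously differentiable in $t$, Lipschitz continuous in $x$, and zero outside $\Omega_N$. Integrating by parts on each ball separately and using Lemma \ref{identity}(i), we get
\begin{align*}
\frac1pD_t\|\ww\|_p^p&=\sum_{n=1}^N\epsilon_n\int_{\Omega_n}\langle\A(t)\uu_n,J_p\ww\rangle dx\\
&=-\fa_p(t;|\ww|^{p/2-1}\ww)+\sum_{n=1}^N\epsilon_n\int_{\partial\Omega_n}\langle\partial_Q\uu_n,J_p\ww\rangle dS .
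\end{align*}
The first term is nonpositive by $(D_p)$. On $\partial\Omega_n$ we have $\ww=\sum_{k>n}\epsilon_k\uu_k$, so the $n$-th boundary integral does not depend on $\epsilon_n$. The last sum therefore has average zero, and $D_t\E\|\ww\|_p^p\le0$.
\end{proof}

For $p>2$ it follows that no mass can enter from infinity. The proof uses the familiar comparison between $\ell^2$ and $\ell^p$ for disjointly supported functions.

\begin{coro}\label{noreturn}
Let $2<p<\infty$ and assume $(D_p)$. If $(\f_n)$ is bounded in $L^p$ and tends to zero in $L^p_{\rm loc}$, then $\G_n(t,s)\f_n\to0$ weakly in $L^p$. The same holds along any subsequence of indices.
\end{coro}

\begin{proof}
By Proposition \ref{signs} each $\G_n(t,s)$ is a contraction. We may assume that $\|\f_n\|_p\le1$ and that $\f_n$ vanishes outside $\Omega_n$. Suppose that $|(\G_n(t,s)\f_n,\g)|\ge2c>0$ for infinitely many $n$, where $\|\g\|_{p'}=1$. Among these indices choose $n_0<n_1<\dots$ so that $\|\f_{n_j}\|_{L^p(\Omega_{n_{j-1}})}\le c$ for $j\ge1$. Let $\h_j$ be equal to $\f_{n_j}$ on $\Omega_{n_j}\setminus\Omega_{n_{j-1}}$ and to zero elsewhere. The $\h_j$ are disjointly supported, and $|(\G_{n_j}(t,s)\h_j,\g)|\ge c$. Proposition \ref{signs} gives
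\begin{align*}
cN^{1/2}&\le\Big(\E\Big|\sum_{j=1}^N\epsilon_j(\G_{n_j}(t,s)\h_j,\g)\Big|^2\Big)^{1/2}
\le\Big(\E\Big\|\sum_{j=1}^N\epsilon_j\G_{n_j}(t,s)\h_j\Big\|_p^p\Big)^{1/p}\\
&\le\Big(\sum_{j=1}^N\|\h_j\|_p^p\Big)^{1/p}\le N^{1/p}
\end{align*}
for every $N$. This is impossible, since $p>2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Necessity.} Let $\G$ be a solution family satisfying \eqref{est} on $C_c^\infty$. We verify the criteria of Proposition \ref{diss}. If $1<p<\infty$ and $\f\in C_c^\infty$, then $(\G(t,s)\f,J_p\f)\le\|\f\|_p^p$, with equality at $t=s$. Differentiating at $t=s$ gives $(\A(s)\f,J_p\f)\le0$.

For the endpoints, let $\eta$ be a smooth unit field. Let $\varphi,\psi$ be scalar test functions with $\varphi\ge0$, $0\le\psi\le1$ and $\psi=1$ near the support of $\varphi$. If $p=\infty$, then $(\G(t,s)(\psi\eta),\varphi\eta)\le\int\varphi\,dx$. If $p=1$, then $(\G(t,s)(\varphi\eta),\psi\eta)\le\int\varphi\,dx$. In both cases equality holds at $t=s$. Differentiation gives $\int\varphi\langle\A(s)\eta,\eta\rangle dx\le0$ and $\int\varphi\langle\A(s)^*\eta,\eta\rangle dx\le0$, respectively, and $\varphi$ is arbitrary.

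\emph{Proof of {\rm(i)} and {\rm(iii)}.} Assume $(D_p)$. If $p=1$, Proposition \ref{L1} in the Appendix shows that the $\G_n(t,s)$ are contractions and converge strongly. If $p=\infty$, by \eqref{duality} the same holds for $\G_n(t,s)^*$ in $L^1$. This proves (iii).

If $1<p<\infty$, Lemma \ref{identity}(ii) gives $D_t\|\G_n(t,s)\f\|_p^p\le0$ for $\f\in C_c^\infty(\Omega_n)$, so the $\G_n(t,s)$ are again contractions. For $\f,\g\in C_c^\infty$ and large $n$, the derivatives of $(\G_n(t,s)\f,\g)$ with respect to $t$ and $s$ are
\[
(\G_n(t,s)\f,\A(t)^*\g)\qquad\text{and}\qquad-(\A(s)\f,\G_n(t,s)^*\g).
\]
They are locally bounded, uniformly in $n$. The Arzel\`a--Ascoli theorem and a diagonal argument over countable dense sets of $\f$ and $\g$ produce a Dirichlet limit.

For every $p$, a Dirichlet limit $\G$ inherits \eqref{est}. If $\f\in C_c^\infty$, estimate \eqref{schauder} shows that, along the subsequence, $\G_n(\cdot,s)\f\to\G(\cdot,s)\f$ in $C^{1,2}([s,T]\times\overline\Omega_R)$ for all $T$ and $R$. Hence $\G$ is a solution family. As $t\to s^+$ we have $\G(t,s)\f\to\f$ pointwise, and $\|\G(t,s)\f\|_p\le\|\f\|_p$. For $p<\infty$ these two facts imply convergence in $L^p$, which extends to $\f\in L^p$ by density.

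\emph{Proof of {\rm(ii)}.} For $p=1$ the evolution law passes to the strong limit. Let $2<p<\infty$, $s\le\sigma\le t$ and $\f\in C_c^\infty$. Along the subsequence, $\f_n=\G_n(\sigma,s)\f-\G(\sigma,s)\f$ is bounded in $L^p$ and tends to zero locally uniformly. Moreover,
\[
\G_n(t,s)\f=\G_n(t,\sigma)\G(\sigma,s)\f+\G_n(t,\sigma)\f_n .
\]
The last term tends weakly to zero by Corollary \ref{noreturn}. Hence $\G(t,s)\f=\G(t,\sigma)\G(\sigma,s)\f$, and this extends to $L^p$ by density. The cases $1<p<2$ and $p=\infty$ follow by taking adjoints and using \eqref{duality}.
\end{proof}

For the operator studied in \cite{ALP} we obtain a characterization of \eqref{est} with no exceptional exponent.

\begin{coro}\label{coroALP}
Suppose that $\cH_\infty$ is bounded from above when $t$ ranges in any compact subset of $I$. Then $(\G_n)$ converges to an evolution operator $\G$ in $L^\infty$. For each $p\in[1,\infty)$, $\G$ satisfies \eqref{est} on $C_c^\infty$ if and only if $(D_p)$ holds. In that case it extends to an evolution operator in $L^p$.
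\end{coro}

\begin{proof}
For the first claim, apply Theorem \ref{main} on relatively compact subintervals of $I$. The necessity of $(D_p)$ was proved above. If $(D_p)$ holds, a Dirichlet limit in $L^p$ agrees with $\G$ on $L^p\cap L^\infty$, and so it inherits the evolution law.
\end{proof}

The assumption of the corollary holds under either of the two sets of hypotheses of \cite{ALP}, and $\G$ is then the operator considered there; see \cite[Rem.~2.5 and Prop.~2.6]{ALP}.

We next show that any margin in \eqref{theta} removes both the subsequence and the restriction $p\ne2$. The proof uses an analytic family of operators, as in Stein's interpolation theorem.

\begin{thm}\label{strict}
Let $1<p<\infty$. Suppose that the $B_i$ are symmetric and that \eqref{theta} holds with some $\vartheta>(1-2/p)^2$. Then the whole sequence $(\G_n(t,s))$ converges in the weak operator topology to an evolution operator in $L^p$ satisfying \eqref{est}.
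\end{thm}

\begin{proof}
By duality we may assume $p\ge2$. Write $C=\frac1p\dv B+K-V$, with $K$ skew-symmetric and $V$ symmetric. Put $V[\eta]=\langle V\eta,\eta\rangle$ and, for $|\eta|=1$,
\[
\cB[\eta]=|P_\eta B\eta|_{Q^{-1}}^2=\min_{c\in\Rd}|(B-c)\eta|^2_{Q^{-1}} .
\]
The hypothesis reads $\vartheta\cB[\eta]\le4V[\eta]$; in particular $V\ge0$.

For $z,\zeta\in\mathbb C$, let $\A^{z,\zeta}$ be the operator \eqref{operator} with potential $z\dv B+K-\zeta V$, acting on functions with values in $\mathbb C^m=\R^{2m}$. Thus $\A^{1/p,1}=\A$. Let $\G_n^{z,\zeta}$ be its Dirichlet evolution operators. Fix $s\le\sigma\le t$ and real $\f,\g\in C_c^\infty$, and set
\[
F_{n,k}(z,\zeta)=\big(\G_n^{z,\zeta}(t,\sigma)\G_k^{z,\zeta}(\sigma,s)\f,\g\big),
\]
the pairing being extended complex-linearly. These functions are entire, by the perturbation series for bounded potentials. It suffices to prove that the double limit of $F_{n,k}(1/p,1)$ as $n,k\to\infty$ exists. Indeed, the case $\sigma=s$ then shows that $(\G_n)$ converges to the family given by Theorem \ref{main}(i). The evolution law is the equality of the diagonal limit and the iterated limit.

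\emph{Step 1.} We claim that $\vartheta\cB[\eta]\le12V[\eta]$ for unit vectors $\eta\in\mathbb C^m=\R^{2m}$. If $m=1$, then $\cB=0$. Otherwise, after multiplying by a complex number of modulus one, we may assume $\eta=a\eta_1+ia'\eta_2$, with $\eta_1,\eta_2\in\Rm$ orthonormal and $a\ge a'\ge0$. Taking $c=b_{\eta_1}$ gives
\[
\cB[\eta]\le a^2\cB[\eta_1]+a'^2\cB[\eta_2]+a'^2|b_{\eta_1}-b_{\eta_2}|_{Q^{-1}}^2 .
\]
The orthonormal vectors $\eta_\pm=(\eta_1\pm\eta_2)/\sqrt2$ satisfy $\langle B\eta_\pm,\eta_\mp\rangle=(b_{\eta_1}-b_{\eta_2})/2$. Hence
\[
|b_{\eta_1}-b_{\eta_2}|^2_{Q^{-1}}\le2(\cB[\eta_+]+\cB[\eta_-])\le\frac8\vartheta(V[\eta_1]+V[\eta_2]).
\]
Since $V[\eta]=a^2V[\eta_1]+a'^2V[\eta_2]$ and $a'\le a$, the claim follows.

\emph{Step 2.} Fix a real $\zeta\ge3/\vartheta$. By Step 1, for $0\le\re z\le1$ the real system $\A^{z,\zeta}$ of size $2m$ satisfies $\cH_q\le0$, where $1/q=\re z$. Its Dirichlet operators are therefore contractions in $L^q$, and the functions $F_{n,k}(\cdot,\zeta)$ are uniformly bounded on this strip. On the line $\re z=1$ their double limit exists, by the strong convergence in Theorem \ref{main}(iii). By subharmonicity, $\log|F_{n,k}-F_{n',k'}|$ at $z=1/p$ is at most its boundary integral with respect to harmonic measure. By Fatou's lemma this integral tends to $-\infty$ as all the indices tend to infinity. So the double limit of $F_{n,k}(1/p,\zeta)$ exists.

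\emph{Step 3.} Let $\zeta_0=(1-2/p)^2/\vartheta<1$. The operator $\A^{1/p,\zeta_0}$, acting on $\Rm$-valued functions, satisfies $\cH_p\le0$. Let $\uu$ be a Dirichlet solution for $\A^{1/p,\zeta}$ with datum in $C_c^\infty(\Omega_n;\mathbb C^m)$, and put $\uu_\phi=\re(e^{i\phi}\uu)$. Then
\[
D_t\uu_\phi=\A^{1/p,\zeta_0}\uu_\phi-(\re\zeta-\zeta_0)V\uu_\phi-(\im\zeta)V\uu_{\phi+\pi/2},
\]
and Lemma \ref{identity} gives
\begin{equation}\label{phi}
\frac1pD_t\|\uu_\phi\|_p^p\le\int|\uu_\phi|^{p-2}\Big(|\im\zeta|\,|\langle V\uu_\phi,\uu_{\phi+\pi/2}\rangle|-(\re\zeta-\zeta_0)V[\uu_\phi]\Big)dx .
\end{equation}
At a fixed point $(t,x)$ we have $V[\uu_\phi]+V[\uu_{\phi+\pi/2}]=V[\uu]$, and so
\[
\int_0^{2\pi}|\uu_\phi|^{p-2}|\langle V\uu_\phi,\uu_{\phi+\pi/2}\rangle|\,d\phi\le\pi|\uu|^{p-2}V[\uu].
\]
Also $V[\uu_\phi]=\frac12V[\uu](1+a\cos(2\phi-\phi_0))$ for some $a\in[0,1]$ and $\phi_0\in\R$. Thus $V[\uu_\phi]\ge V[\uu]/4$ outside a set of $\phi$ of measure at most $2\pi/3$. The same holds for the inequality $|\uu_\phi|^2\ge|\uu|^2/4$. Therefore
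\[
\int_0^{2\pi}|\uu_\phi|^{p-2}V[\uu_\phi]\,d\phi\ge\frac{2\pi}3\,2^{-p}|\uu|^{p-2}V[\uu].
\]
By \eqref{phi}, $\int_0^{2\pi}\|\uu_\phi\|_p^pd\phi$ is nonincreasing in time if $\zeta$ lies in the sector $3\cdot2^{p-1}|\im\zeta|<\re\zeta-\zeta_0$. The $p$-th root of this integral is an equivalent norm on $L^p(\Rd;\mathbb C^m)$, so the functions $F_{n,k}(1/p,\cdot)$ are uniformly bounded on the sector. By Step 2 and Vitali's theorem their double limit exists in the whole sector, which contains $\zeta=1$.
\end{proof}

\section{Hypercontractivity estimates}\label{sec-hyper}

We use Gross's method of a time-dependent exponent, in the sharp Euclidean form developed by Weissler \cite{W} and by Carlen and Loss \cite{CL} for scalar equations. It rests on the logarithmic Sobolev inequality \cite[Thm.~8.14]{LL}: for $\rho\in H^1(\Rd;\R)$ and $a>0$,
\begin{equation}\label{lsi}
{\rm Ent}(\rho^2):=\int\rho^2\log\frac{\rho^2}{\|\rho\|_2^2}\,dx\le\frac{a^2}\pi\|D\rho\|_2^2-d(1+\log a)\|\rho\|_2^2 .
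\end{equation}
Put $A_p=\big(p^{1/p}/(p')^{1/p'}\big)^{1/2}$, with $A_1=A_\infty=1$.

\begin{thm}\label{hyper}
Suppose that $Q\ge\nu_0I_d$ with $\nu_0>0$. Let $1\le p<q\le\infty$ and $\delta=1/p-1/q$. Assume $(D_p)$ and $(D_q)$, and let $\G$ be any Dirichlet limit in $L^p$. Then, for $t>s$ and $\f\in L^p$,
\begin{equation}\label{hyp1}
\|\G(t,s)\f\|_q\le e^{\omega(t-s)}\big(4\pi\nu_0\delta(t-s)\big)^{-d\delta/2}\|\f\|_p .
\end{equation}
If $(H_p)$ and $(H_q)$ hold, then
\begin{equation}\label{hyp2}
\|\G(t,s)\f\|_q\le e^{\omega(t-s)}\Big(\frac{A_p}{A_q}\Big)^d\Big(\frac\delta{4\pi\nu_0(t-s)}\Big)^{d\delta/2}\|\f\|_p .
\end{equation}
\end{thm}

\begin{proof}
For $1/q\le\theta\le1/p$ and compactly supported $\vv=\rho\eta\in H^1$ we have
\begin{equation}\label{gain}
\fa_{1/\theta}(\tau;\vv)\ge4\nu_0k(\theta)\|D\rho\|_2^2,\qquad\tau\in I,
\end{equation}
with $k(\theta)=(1/p-\theta)(\theta-1/q)$. Indeed, $\fa_{1/\theta}(\tau;\vv)-4k(\theta)\int|D\rho|_Q^2dx$ is affine in $\theta$ and nonnegative at both endpoints. Under $(H_p)$ and $(H_q)$, convexity gives $(H_{1/\theta})$, and by \eqref{coercive} we may take $k(\theta)=\theta(1-\theta)$ instead.

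Let $\f\in C_c^\infty(\Omega_n)$ and $\uu=\G_n(\cdot,s)\f$. For $\tau\in[s,t]$ put
\[
\gamma=\frac\delta{t-s},\qquad\theta(\tau)=\frac1p-\gamma(\tau-s),\qquad N(\tau)=\|\uu(\tau,\cdot)\|_{1/\theta(\tau)} .
\]
We may assume $N>0$ on $[s,t]$, since otherwise $\uu(t,\cdot)=0$. The function $N$ is continuous on $[s,t]$ and differentiable in $(s,t)$. With $\vv=|\uu|^{1/(2\theta)-1}\uu$ and $\rho=|\vv|$, Lemma \ref{identity}(ii) gives
\[
(\log N)'=\|\rho\|_2^{-2}\big(\gamma\,{\rm Ent}(\rho^2)-\fa_{1/\theta}(\tau;\vv)\big).
\]
Apply \eqref{gain}, and \eqref{lsi} with $a^2=4\pi\nu_0k(\theta)/\gamma$. We get $(\log N)'\le-d\gamma(1+\log a)$, whence
\[
\log\frac{N(t)}{N(s)}\le-\frac{d\delta}2\log\frac{4\pi\nu_0(t-s)}\delta-\frac d2\int_{1/q}^{1/p}\big(2+\log k(\theta)\big)d\theta .
\]
The last integral equals $2\delta\log\delta$ for the first choice of $k$, and $2\log(A_q/A_p)$ for the second. This proves \eqref{hyp1} and \eqref{hyp2} for $\G_n$. They pass to the Dirichlet limit and extend to $\f\in L^p$ by density.
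\end{proof}

\begin{rmk}
For $\A=\nu_0\Delta$ all the functions $\cH_p$ vanish, and the constant in \eqref{hyp2} with $\omega=0$ is the norm of $e^{\nu_0(t-s)\Delta}$ from $L^p$ to $L^q$. To see this, test on $\exp(-|x|^2/(4\nu_0a))\e_1$ with $a\to(t-s)/(p'\delta)$; see also \cite{W}. Hence \eqref{hyp2} cannot be improved. In particular, the bounds for $c_{2,\infty}$ and $c_{1,2}$ stated in \cite[Thm.~4.1]{ALP} need a factor $(t-s)^{-d/4}$.
\end{rmk}

\section{Examples}

In both examples $I=\R$, $d=1$, $m=2$, $Q=1$, and the matrices $B$ and $C$ are smooth and symmetric. The first one shows that the constant $(1-2/p)^2$ is optimal, even if one asks only for boundedness.

\begin{example}\label{ex1}
Let $p\in[1,\infty]\setminus\{2\}$, $\kappa=\frac12-\frac1p$ and $\vartheta\ge0$. Put $\e=(\cos\phi,\sin\phi)$ and $\e^\perp=(-\sin\phi,\cos\phi)$, where $\phi(x)=\kappa x^2/2$, and let
\[
B=x(\e\otimes\e^\perp+\e^\perp\otimes\e),\qquad C=\frac1pB'-\frac\vartheta4x^2I_2 .
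\]
Since $|B\eta|=|x|$ for every unit vector $\eta$, condition \eqref{theta} holds with $\omega=0$. From $\e'=\kappa x\e^\perp$, $B\e=x\e^\perp$ and $B'\e=\e^\perp-2\kappa x^2\e$ we obtain
\[
\A^*\e=\e''-(B\e)'+C\e=\lambda x^2\e-\tfrac12\e^\perp,\qquad\lambda=\tfrac14\big((1-2/p)^2-\vartheta\big).
\]

Suppose that $\vartheta<(1-2/p)^2$, so that $\lambda>0$. We claim that, whatever $q\in[1,\infty]$ and $T>0$, no solution family in $L^q$ has $\sup_{0\le t\le T}\|\G(t,0)\|<\infty$. Fix a scalar $\psi\in C_c^\infty(0,1)$ with $\|\psi\|_2=1$ and put $\g_j=\psi(\cdot-j)\e$. The function $\A^*\g_j-\lambda j^2\g_j$ is supported in $[j,j+1]$ and is bounded by a constant times $j$. For a family as above, $y(t)=(\G(t,0)\g_j,\g_j)$ would satisfy
\[
y(0)=1,\qquad |y|\le c,\qquad y'\ge\lambda j^2y-cj\quad\text{on }[0,T],
\]
with $c$ independent of $j$. Then $c\ge y(T)\ge(1-c/(\lambda j))e^{\lambda j^2T}$, which is false for large $j$.

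If instead $\vartheta=(1-2/p)^2$, Theorem \ref{main} gives an evolution operator of contractions in $L^p$. Here $\cH_\infty(t,x,\e(x))=x^2/p^2$, so for $p<\infty$ neither set of hypotheses of \cite{ALP} holds. For $p<6$ even the quadratic form of $C$ is unbounded from above, which is excluded in \cite{ALMR}.
\end{example}

The second example shows that Theorem \ref{main}(ii) is false for $p=2$, and that Theorem \ref{strict} needs a strict inequality when $p=2$.

\begin{example}\label{ex2}
We take $C=\frac12D_xB$, so that $\cH_2=0$ and all the $\G_n(t,s)$ are contractions in $L^2$. Fix $0\le\psi\in C_c^\infty(0,1)$ with $\|\psi\|_2=1$, and put $\psi_y=\psi(\cdot-y)$ and $T=(20\|\psi''\|_2)^{-1}$. For each integer $j\ge1$ choose $\beta_j\in C_c^\infty(j-1,j+1)$ equal to $1$ near the supports of all the $\psi_y$, $j-1\le y\le j$.

Let $\Pi$ be an orthogonal projection in $\R^2$. A \emph{$\Pi$-step at $j$}, on a time interval of length $\tau$, is the choice
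\[
B(t,x)=-\gamma'(t)\beta_j(x)\Pi .
\]
Here $\gamma$ is smooth, monotone and constant near the endpoints of the interval. It runs from $j-1$ to $j$ in a forward step, and from $j$ to $j-1$ in a backward step.

During a step, the functions $\psi_{\gamma(t)}\xi$ with $\Pi\xi=\xi$, and the stationary functions $\psi_y\xi$ with $\Pi\xi=0$, solve the system up to a residual of $L^2$-norm $\|\psi''\|_2|\xi|$. If they remain supported in $\Omega_n$, the energy estimate shows that $\G_n$ reproduces them with error at most $\tau\|\psi''\|_2|\xi|$.

In a forward step at $j=n$, the datum $\psi_{n-1}\xi$ with $\Pi\xi=\xi$ is instead mapped to zero, up to the same error. Indeed, the solution is a scalar multiple of $\xi$. By the maximum principle, the scalar factor lies between $0$ and the corresponding solution in $\Omega_{n+1}$. The latter ends within $\tau\|\psi''\|_2$ of $\psi_n$, which vanishes in $\Omega_n$.

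Let $\Pi_1$ and $\Pi_2$ be the projections onto the lines spanned by $\e_1=(1,0)$ and by $\e_1-\e_2=(1,-1)$. Choose $-T=t_0<t_1<\dots$ with $t_j\to0$. In $[t_{j-1},t_j]$ perform three steps at $j$: a forward $\Pi_2$-step, a backward $\Pi_2$-step and a forward $\Pi_1$-step. Put $B=0$ for $t\le-T$, and extend $B$ to an odd function of $t$. Only finitely many steps affect any bounded set of $x$, so $B$ is smooth. Moreover $\A(t)=\A(-t)^*$, and hence $\G_n(T,0)=\G_n(0,-T)^*$.

We follow $\f=\psi\e_1$ under $\G_n(\cdot,-T)$, up to the errors above. For $j<n$ the three steps at $j$ take $\psi_{j-1}\e_1$ to $\psi_j\e_1$. The steps at $j=n$ take $\psi_{n-1}\e_1$ to $\psi_{n-1}(I_2-\Pi_1)(I_2-\Pi_2)\e_1=\frac12\psi_{n-1}\e_2$. From then until time $0$ we have $B=0$ in $\Omega_n$, and this function stays in place. By contractivity the errors at most add up, and each step involves two components. Therefore
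\[
\big\|\G_n(0,-T)\f-\tfrac12\psi_{n-1}\e_2\big\|_2\le2T\|\psi''\|_2=\tfrac1{10} .
\]
Since $\psi_{n-1}\to0$ weakly, every Dirichlet limit satisfies $\|\G(T,0)\G(0,-T)\f\|_2\le\|\G(0,-T)\f\|_2\le\frac1{10}$. On the other hand, along the subsequence,
\[
(\G(T,-T)\f,\f)=\lim\|\G_n(0,-T)\f\|_2^2\ge\big(\tfrac25\big)^2>\tfrac1{10} .
\]
Thus no Dirichlet limit is an evolution operator.
\end{example}

\appendix
\section{Estimates in $L^1$}

In $L^1$ the total flux through $\partial\Omega_n$ is nonincreasing in $n$. This replaces the monotonicity of the solutions that is available for a single equation.

\begin{prop}\label{L1}
Assume $(H_1)$, or equivalently $(D_1)$. Then $\|\G_n(t,s)\f\|_1\le e^{\omega(t-s)}\|\f\|_1$, and $(\G_n(t,s)\f)$ converges in $L^1$, for all $t\ge s$ and $\f\in L^1$.
\end{prop}

\begin{proof}
We first prove an inequality of Kato type. Let $U$ be a ball or an annulus and $\ww\in C^2(\overline U)$. Put $B_\nu=\sum_i\nu_iB_i$ and $\sgn\ww=\ww/|\ww|$, with $\sgn0=0$. Then
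\begin{equation}\label{kato}
\int_U\langle\A\ww,\sgn\ww\rangle dx\le\int_{\partial U}\langle\partial_Q\ww+B_\nu\ww,\sgn\ww\rangle dS .
\end{equation}
To see this, write $\ww=r\eta$ with $r=|\ww|$, and let $r_\eps=(r^2+\eps^2)^{1/2}$. On $\{\ww\neq0\}$ we have
\begin{align*}
\sum_{i,j}q_{ij}\Big\langle D_j\ww,D_i\frac\ww{r_\eps}\Big\rangle&\ge\frac{r^2}{r_\eps}|D\eta|_Q^2,\\
\Big\langle B\cdot D\ww+C\ww,\frac\ww{r_\eps}\Big\rangle&=\dv\Big(\frac{r^2}{r_\eps}b_\eta\Big)+\frac{r^2}{r_\eps}\big(M_1\eta\cdot D\eta+\langle C_1\eta,\eta\rangle\big)-\frac{\eps^2r}{r_\eps^3}\,b_\eta\cdot Dr .
\end{align*}
Integrating by parts and using \eqref{defH} and $(H_1)$, we find
\[
\int_U\Big\langle\A\ww,\frac\ww{r_\eps}\Big\rangle dx\le\int_{\partial U}\Big\langle\partial_Q\ww+B_\nu\ww,\frac\ww{r_\eps}\Big\rangle dS-\int_{U\cap\{\ww\ne0\}}\frac{\eps^2r}{r_\eps^3}\,b_\eta\cdot Dr\,dx .
\]
The factor $\eps^2r/r_\eps^3$ is at most $1$ and tends to zero pointwise, so \eqref{kato} follows.

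Next suppose that $\ww$ vanishes on $\partial\Omega_k$ and is of class $C^2$ up to this sphere from inside. There $\partial_Q\ww=\langle Q\nu,\nu\rangle\partial_\nu\ww$. If $\partial_\nu\ww(k\nu)\ne0$, then $\sgn\ww(R\nu)\to-\sgn\partial_\nu\ww(k\nu)$ as $R\to k^-$. If $\partial_\nu\ww(k\nu)=0$, then $(\partial_Q\ww+B_\nu\ww)(R\nu)\to0$. By dominated convergence,
\begin{equation}\label{flux}
\lim_{R\to k^-}\int_{\partial\Omega_R}\langle\partial_Q\ww+B_\nu\ww,\sgn\ww\rangle dS=-\int_{\partial\Omega_k}|\partial_Q\ww|\,dS .
\end{equation}

Now let $\f\in C_c^\infty$. For $n$ so large that $\Omega_n$ contains the support of $\f$, put
\[
\uu_n=\G_n(\cdot,s)\f,\qquad\Phi_n=\int_s^t\int_{\partial\Omega_n}|\partial_Q\uu_n|\,dS\,d\tau .
\]
Since $D_t|\uu_n|=\langle\A\uu_n,\sgn\uu_n\rangle$ almost everywhere, \eqref{kato} and \eqref{flux} give $\|\uu_n(t,\cdot)\|_1+\Phi_n\le\|\f\|_1$.

For $k>n$, apply \eqref{kato} to $\ww=\uu_k-\uu_n$ on $\Omega_n$ and on $\Omega_R\setminus\overline\Omega_n$, and let $R\to k^-$. On $\partial\Omega_n$ we have $\ww=\uu_k$, so the two contributions of this sphere add up to
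\[
-\int_{\partial\Omega_n}\langle\partial_Q\uu_n,\sgn\uu_k\rangle dS\le\int_{\partial\Omega_n}|\partial_Q\uu_n|\,dS .
\]
The contribution of the outer sphere is given by \eqref{flux}. As $\ww(s,\cdot)=0$, integration in time yields
\[
\|\uu_k(t,\cdot)-\uu_n(t,\cdot)\|_1\le\Phi_n-\Phi_k .
\]
Thus the nonnegative sequence $(\Phi_n)$ is nonincreasing, and $(\uu_n(t,\cdot))$ is a Cauchy sequence in $L^1$. Both assertions extend to $\f\in L^1$ by density.
\end{proof}

\end{document}
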